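\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{constr}[defn]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\dZ}{\mathsf{d}_{\mathsf{Z}}}
\newcommand{\dH}{\mathsf{d}_{\check{\mathsf{H}}}}
\newcommand{\aZ}[1]{\mathsf{Z}^1_{#1}(\U;O(d))}
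\newcommand{\aH}[1]{\check{\mathsf{H}}^1_{#1}(\U;O(d))}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{A short proof that approximate cocycles\\ determine vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scoccola and Perea proved that an $O(d)$-valued \v{C}ech cochain satisfying the cocycle condition up to $\epsilon$ has a well-defined and stable approximate classifying map. They also proved that, for $\epsilon\le\sqrt2/4$, it lies within $9\epsilon$ of an exact cocycle representing the same vector bundle. We give a short, self-contained proof of their theorem. All auxiliary choices are absorbed into a single matrix-valued partition of unity, and any two of these are homotopic. The exact cocycle we construct is close enough to the given one that a straight line identifies its bundle. The proof works for $\epsilon\le1/2$ and replaces $9\epsilon$ by $\epsilon/\sqrt{1-2\epsilon^2}$, which is optimal to first order when $d\ge2$.
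\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and problem statement}

A Euclidean vector bundle of rank $d$ over a paracompact space $B$ can be described by transition functions $\Omega_{ij}$ with values in $O(d)$, or by a map from $B$ to the Grassmannian $\Gr(d)$. Transition functions estimated from data, for instance by aligning images in pairs, satisfy $\Omega_{ij}\Omega_{jk}=\Omega_{ik}$ only up to an error $\epsilon$. One would like to know whether they still determine a bundle, and whether they are close to true transition functions of that bundle.

The main theorem of Scoccola and Perea answers both questions. It is the first theorem in the introduction of \cite{SP}, and is proved there as Theorems~4.21 and~4.27 (we use the numbering of the arXiv version). For a countable open cover $\U$ of $B$, and with the notation recalled in Section~\ref{background}, it says the following.
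\begin{itemize}
\item An explicit formula defines a map $\cl:\aH{\epsilon}\to[B,\Gr(d)^{\sqrt2\epsilon}]$, which does not depend on the choices that enter the formula.
\item Classes at distance less than $\delta$ have the same image in $[B,\Gr(d)^{\sqrt2(\epsilon+\delta)}]$. The pullbacks of a class along two refinements $\V\to\U$, with $\V$ countable, have the same image in $[B,\Gr(d)^{2\sqrt2\epsilon}]$.
\item If $\epsilon\le\sqrt2/4$, every $\epsilon$-approximate cocycle $\Omega$ is within $9\epsilon$ of an exact cocycle $\Lambda$ with $\cl(\Lambda)=\pi_*(\cl(\Omega))$. Here $\pi$ is the closest point projection onto $\Gr(d)$.
\end{itemize}

Their proof develops an intermediate theory of approximate local trivializations and takes more than a dozen lemmas. It treats the partition of unity, the enumeration of the cover, the representative and the refinement one at a time. A further homotopy argument identifies the bundle of $\Lambda$. Our aim is a direct proof.

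\subsection{Contributions}

We prove the following statement, which appears below as Theorems~\ref{class-thm} and~\ref{exact-thm}.

\begin{thmx}\label{thmA}
Let $\U$ be a countable open cover of a paracompact space $B$, and let $\epsilon\in[0,\infty]$. There is a map $\gr:\aH{\epsilon}\to[B,\Gr(d)^\epsilon]$ with these properties.
\begin{enumerate}
\item Whatever choices are made in the formula for $\cl(\Omega)$, the result is the image of $\gr(\Omega)$ in $[B,\Gr(d)^{\sqrt2\epsilon}]$. In particular, $\cl$ is well-defined.
\item If $\dH(\Omega,\Lambda)<\delta$, then $\gr(\Omega)$ and $\gr(\Lambda)$ agree in $[B,\Gr(d)^{\epsilon+\delta/2}]$.
\item If $\nu:\V\to\U$ is a refinement with $\V$ countable, then $\gr(\nu(\Omega))=\gr(\Omega)$.
\item If $\epsilon\le1/2$ and $\Omega\in\aZ{\epsilon}$, there is an exact cocycle $\Lambda$ such that
\[
\cl(\Lambda)=\pi_*(\cl(\Omega))
\qquad\text{and}\qquad
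\dZ(\Omega,\Lambda)\le\frac{\epsilon}{\sqrt{1-2\epsilon^2}}\le\sqrt2\,\epsilon .
\]
\end{enumerate}
\end{thmx}

This contains all three statements of Scoccola and Perea, with better constants. The range $\epsilon\le1/2$ is the whole range on which they define $\pi_*\circ\cl$. The proof uses no result of \cite{SP}. It rests on two observations.

\paragraph{One choice instead of four.}
We use partitions of unity made of matrices $W_i$ with mutually orthogonal images, and send $\Omega$ to $\sum_{i,j}W_i\Omega_{ij}W_j^t$. This expression is linear in $\Omega$, and its norm is a weighted root mean square of the norms of the $\Omega_{ij}$. Changing the enumeration, the scalar partition of unity, the representative or the refinement only changes $W$. One homotopy, which does not involve $\Omega$, therefore proves all four invariance statements.

\paragraph{The distance estimate identifies the bundle.}
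We obtain $\Lambda$ by projecting local frames to a common plane and orthonormalizing them. We compare the new frames with one another, and never with the old frames. This loses only a factor $1/\sqrt{1-2\epsilon^2}$. The classifying maps of $\Omega$ and $\Lambda$ are then joined by a segment inside the domain of $\pi$.

\subsection{Related work}

\paragraph{Almost projections.}
For an exact cocycle and a partition of unity $\phi$, the block matrix $(\sqrt{\phi_i\phi_j}\,\Omega_{ij})$ is the classical projection onto the associated bundle; see, e.g., \cite[Section~3]{K}. Its use for approximate cocycles is also known. Manuilov and You \cite{MY} show that, for a cover by $m$ sets, it is a projection up to $m\epsilon$ in operator norm. Dadarlat and Glebe \cite[Section~5]{DG}, who credit an idea of Kubota \cite{K}, correct an approximate cocycle on a finite cover by passing to a nearby projection and perturbing the local frames into its range. Scoccola and Perea also project and orthonormalize frames.

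We follow this scheme and do not claim it as new. Our contribution is the pair of observations above. They yield the full theorem, including the homotopy statements, with constants independent of the cover and of $d$.

\paragraph{Homotopies of classifying maps.}
Moving two maps to the even and the odd coordinates and then interpolating is the standard way to prove uniqueness of classifying maps \cite{H}, and it is used several times in \cite{SP}. The Gram--Schmidt path in Lemma~\ref{homotopy-lem} comes from the proof that the space of linear isometries of $\R^\infty$ is contractible \cite[Lemma~I.1.3]{May}.

\paragraph{Matrix perturbation.}
The projection $\pi$, which is needed to state the theorem, was analyzed by Tinarrage \cite{T}. The Lipschitz bound for polar factors in Lemma~\ref{polar-lem} is a special case of known estimates \cite{Li,LS}. We prove both facts.

\subsection{Structure of the paper}

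Section~\ref{background} fixes notation and Section~\ref{partitions} introduces orthogonal partitions of unity. Section~\ref{main} proves Theorem~\ref{thmA} and a matching lower bound. Section~\ref{classes} gives a consequence for characteristic classes. Appendix~\ref{technical} proves the three facts from linear algebra that we use.

\section{Background}\label{background}

\subsection{Frames, Grassmannians, and thickenings}

Let $\R^\infty$, $\R^{\infty\times d}$ and $\R^{\infty\times\infty}$ be the spaces of finitely supported vectors and matrices, with the direct limit topologies. Let $e_1,e_2,\dots$ be the standard basis of $\R^\infty$. We use the Frobenius inner product $\langle A,A'\rangle=\tr(A^tA')$ and its norm. A map into one of these spaces is \textbf{tame} if, near each point, it is a continuous map into a finite-dimensional subspace. Tame maps are continuous, and all the matrix-valued maps and homotopies on $B$ that we construct are tame.

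A \textbf{frame} is a matrix $X\in\R^{\infty\times d}$ with $X^tX=\id$. The \textbf{Grassmannian} $\Gr(d)\subseteq\R^{\infty\times\infty}$ is the set of orthogonal projections of rank $d$, that is, of matrices $XX^t$ with $X$ a frame. Its \textbf{thickening} $\Gr(d)^\epsilon$ is the set of matrices at distance less than $\epsilon$ from a point of $\Gr(d)$. When $\epsilon=0$, a bound of the form ``$x<c\epsilon$'' is to be read as ``$x=0$''. Thus $\Gr(d)^0=\Gr(d)$.

Taking the closest point defines a retraction $\pi:\Gr(d)^{\sqrt2/2}\to\Gr(d)$ (Lemma~\ref{pi-lem}). We write $[B,Y]$ for the set of homotopy classes of maps $B\to Y$, and $\pi_*$ for composition with $\pi$.

\subsection{Approximate cocycles}

The definitions here are those of \cite{SP}. Let $\U=\{U_i\}_{i\in I}$ be an open cover of $B$. A \textbf{cochain} is a family of continuous maps $\Omega_{ij}:U_i\cap U_j\to O(d)$ with $\Omega_{ji}=\Omega_{ij}^t$. It is an \textbf{$\epsilon$-approximate cocycle} if
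\begin{equation}\label{cocycle}
\|\Omega_{ij}\Omega_{jk}-\Omega_{ik}\|<\epsilon\qquad\text{at every point of }U_i\cap U_j\cap U_k,
\end{equation}
for all $i,j,k$. It is \textbf{exact} if this holds with $\epsilon=0$. The $\epsilon$-approximate cocycles form a set $\aZ{\epsilon}$, with distance $\dZ(\Omega,\Lambda)=\sup_{i,j,y}\|\Omega_{ij}(y)-\Lambda_{ij}(y)\|$.

Families of continuous maps $\Theta_i:U_i\to O(d)$ act on this set by $(\Theta\cdot\Omega)_{ij}=\Theta_i\Omega_{ij}\Theta_j^t$. The quotient is $\aH{\epsilon}$, and its distance $\dH$ is the infimum of $\dZ$ over representatives. A \textbf{refinement} $\nu:\V\to\U$ from an open cover $\V=\{V_a\}_{a\in A}$ is a function $\nu:A\to I$ with $V_a\subseteq U_{\nu(a)}$. It acts by $\nu(\Omega)_{ab}=\Omega_{\nu(a)\nu(b)}$.

\subsection{The classifying map of Scoccola and Perea}

A partition of unity $\phi$ \textbf{subordinate} to $\U$ is one whose closed supports are locally finite and satisfy $\operatorname{supp}\phi_i\subseteq U_i$. Continuous maps on $U_i$ multiplied by a factor supported in $\operatorname{supp}\phi_i$ are extended by zero. Accordingly, sums evaluated at $y$ run over the finitely many $i$ with $\phi_i(y)>0$. We usually omit $y$ from the notation.

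Suppose that $B$ is paracompact and $\U$ is countable. Choose such a $\phi$ and an injection $\iota:I\to\N_{\ge1}$. Let $E_i$ be the frame with columns $e_{d\iota(i)},\dots,e_{d\iota(i)+d-1}$. In \cite[Constructions~4.2 and~4.15]{SP}, $\cl(\Omega)$ is defined as the homotopy class of
\begin{equation}\label{SPmap}
F=\sum_k\phi_k\,\Phi_k\Phi_k^t,\qquad\text{where}\quad\Phi_k=\sum_i\sqrt{\phi_i}\,E_i\,\Omega_{ik}\quad\text{on }U_k .
\end{equation}

\section{Orthogonal partitions of unity}\label{partitions}

In this section we define the only auxiliary datum of our construction and show that it is unique up to homotopy.

\begin{defn}
An \textbf{orthogonal partition of unity} subordinate to $\U$ is a family of tame maps $W_i:B\to\R^{\infty\times d}$, $i\in I$, such that
\[
W_i^tW_j=0\quad(i\ne j),\qquad W_i^tW_i=\phi_i\,\id,
\]
for some partition of unity $\phi$ subordinate to $\U$.
\end{defn}

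For example, one can take $W_i=\sqrt{\phi_i}\,E_i$. For any $W$ and any $d\times d$ matrices $A_i$ and $A_{ij}$, expanding the traces gives
\begin{equation}\label{norms}
\Big\|\sum_iW_iA_i\Big\|^2=\sum_i\phi_i\|A_i\|^2,
\qquad
\Big\|\sum_{i,j}W_iA_{ij}W_j^t\Big\|^2=\sum_{i,j}\phi_i\phi_j\|A_{ij}\|^2 .
\end{equation}
Both right-hand sides are finite convex combinations.

\begin{lem}\label{homotopy-lem}
Any two orthogonal partitions of unity $W,W'$ subordinate to $\U$ are the ends of an orthogonal partition of unity on $B\times[0,1]$ subordinate to $\{U_i\times[0,1]\}_{i\in I}$.
\end{lem}

\begin{proof}
Define linear isometries of $\R^\infty$ by $Se_n=e_{2n}$ and $S'e_n=e_{2n+1}$. For each $s\in[0,1]$, the vectors $(1-s)e_n+se_{2n}$ are linearly independent, since their last non-zero coordinates are in distinct positions. Gram--Schmidt turns them into an orthonormal sequence $J_se_n\in\R^{2n}$, with each term continuous in $s$. The linear isometries $J_s$ run from the identity to $S$, so $\{J_sW_i\}$ joins $W$ to $SW$. In the same way, $W'$ is joined to $S'W'$.

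Since $S$ and $S'$ have orthogonal images, $\{\sqrt{1-s}\,SW_i+\sqrt s\,S'W_i'\}$ is an orthogonal partition of unity, with underlying partition $(1-s)\phi+s\phi'$. It joins $SW$ to $S'W'$.
\end{proof}

\section{From approximate cocycles to vector bundles}\label{main}

\subsection{Cocycles and classifying maps}

\begin{constr}\label{construction}
Given an orthogonal partition of unity $W$ and a cochain $\Omega$, both subordinate to $\U$, set
\[
G_W(\Omega)=\sum_{i,j}W_i\,\Omega_{ij}\,W_j^t\quad\text{on }B,
\qquad
\Phi_k=\sum_iW_i\,\Omega_{ik}\quad\text{on }U_k .
\]
Then $\Phi_k^t\Phi_k=\sum_i\phi_i\,\id=\id$. So $\Phi_k$ is a frame, and $P_k=\Phi_k\Phi_k^t$ takes values in $\Gr(d)$.
\end{constr}

\begin{lem}\label{estimates}
If $\Omega$ is an $\epsilon$-approximate cocycle, then
\[
\|G_W(\Omega)-P_k\|<\epsilon\quad\text{on }U_k,
\qquad
\|\Phi_k\Omega_{kl}-\Phi_l\|<\epsilon\quad\text{on }U_k\cap U_l .
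\]
In particular, $G_W(\Omega)$ maps $B$ to $\Gr(d)^\epsilon$.
\end{lem}

\begin{proof}
The two differences are $\sum_{i,j}W_i(\Omega_{ij}-\Omega_{ik}\Omega_{kj})W_j^t$ and $\sum_iW_i(\Omega_{ik}\Omega_{kl}-\Omega_{il})$. Apply \eqref{norms} and \eqref{cocycle}.
\end{proof}

From now on, $B$ is paracompact and $\U$ is countable, so that some $W$ exists.

\begin{thm}\label{class-thm}
The homotopy class $\gr(\Omega)=[G_W(\Omega)]\in[B,\Gr(d)^\epsilon]$ depends only on the class of $\Omega$ in $\aH{\epsilon}$. It satisfies (1), (2) and (3) of Theorem~\ref{thmA}.
\end{thm}

\begin{proof}
Lemma~\ref{estimates}, applied over $B\times[0,1]$ to the family of Lemma~\ref{homotopy-lem}, shows that $[G_W(\Omega)]$ does not depend on $W$. Independence of the representative and property (3) now follow from the identities
\begin{align*}
G_W(\Theta\cdot\Omega)&=G_{W'}(\Omega),&W_i'&=W_i\Theta_i,\\
G_W(\nu(\Omega))&=G_{W''}(\Omega),&W_i''&=\sum_{\nu(a)=i}W_a .
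\end{align*}
In the second line, $W$ is subordinate to $\V$. Both $W'$ and $W''$ are orthogonal partitions of unity subordinate to $\U$, with underlying partitions $\phi_i$ and $\sum_{\nu(a)=i}\phi_a$.

For (1), take $W_i=\sqrt{\phi_i}\,E_i$, so that the frames $\Phi_k$ are those of \eqref{SPmap}. Fix $y\in U_l$. If also $y\in U_k$, then Lemmas~\ref{projection-lem} and~\ref{estimates} give
\[
\|P_k-P_l\|\le\sqrt2\,\|\Phi_k\Omega_{kl}-\Phi_l\|<\sqrt2\epsilon .
\]
So $F=\sum_k\phi_kP_k$ lies in the ball of radius $\sqrt2\epsilon$ about $P_l$, as does $G_W(\Omega)$. The linear homotopy between them therefore stays in $\Gr(d)^{\sqrt2\epsilon}$.

For (2), choose representatives with $\dZ(\Omega,\Lambda)<\delta$. By \eqref{norms}, $\|G_W(\Omega)-G_W(\Lambda)\|<\delta$. Each point of the segment between these two matrices is at distance less than $\delta/2$ from one of its ends. So the linear homotopy stays in $\Gr(d)^{\epsilon+\delta/2}$.
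\end{proof}

\begin{rmk}
The matrix $G=G_W(\Omega)=\sum_k\Phi_kW_k^t$ is symmetric, so $G^2=GG^t=\sum_k\phi_kP_k$. Thus the map \eqref{SPmap} is the square of the linear one used here.
\end{rmk}

\subsection{Exact cocycles}

\paragraph{Upper bound.}
We now prove part (4) of Theorem~\ref{thmA}.

\begin{thm}\label{exact-thm}
Let $\epsilon\le1/2$, let $\sigma=\sqrt{1-2\epsilon^2}$, and let $\Omega\in\aZ{\epsilon}$. There is an exact cocycle $\Lambda$ with $\dZ(\Omega,\Lambda)\le\epsilon/\sigma\le\sqrt2\epsilon$ and $\cl(\Lambda)=\pi_*(\cl(\Omega))$.
\end{thm}

\begin{proof}
If $\epsilon=0$, take $\Lambda=\Omega$. Otherwise fix $W$, and put $G=G_W(\Omega)$ and $Q=\pi(G)$.

\emph{The cocycle.} Since $Q$ is the point of $\Gr(d)$ closest to $G$, on $U_k$ we have $\|Q-P_k\|\le2\|G-P_k\|<2\epsilon$. By Lemma~\ref{projection-lem}, the matrix $N_k=\Phi_k-Q\Phi_k$ satisfies $\|N_k\|^2<2\epsilon^2$. Hence all eigenvalues of $\Phi_k^tQ\Phi_k=\id-N_k^tN_k$ exceed $\sigma^2$. So there is a continuous polar decomposition
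\[
Q\Phi_k=\Psi_kH_k,\qquad H_k=(\Phi_k^tQ\Phi_k)^{1/2}\ge\sigma\,\id,
\]
in which $\Psi_k=Q\Phi_kH_k^{-1}$ is a frame spanning the image of $Q$. Let $\Lambda_{kl}=\Psi_k^t\Psi_l$. These are the change of basis matrices between orthonormal bases of a single plane. They therefore form an exact cocycle, and $\Psi_k\Lambda_{kl}=\Psi_l$.

\emph{Its distance from $\Omega$.} Apply Lemma~\ref{polar-lem} to
\[
Q\Phi_k\Omega_{kl}=(\Psi_k\Omega_{kl})(\Omega_{kl}^tH_k\Omega_{kl})
\qquad\text{and}\qquad
Q\Phi_l=\Psi_lH_l .
\]
Left multiplication by a frame preserves norms, and left multiplication by $Q$ does not increase them. With Lemma~\ref{estimates}, we get
\[
\|\Omega_{kl}-\Lambda_{kl}\|
=\|\Psi_k\Omega_{kl}-\Psi_l\|
\le\frac1\sigma\,\|Q(\Phi_k\Omega_{kl}-\Phi_l)\|
<\frac\epsilon\sigma\le\sqrt2\epsilon
\]
at every point of $U_k\cap U_l$.

\emph{Its bundle.} By this bound and \eqref{norms}, $\|G-G_W(\Lambda)\|<\sqrt2\epsilon$. Since $\Lambda$ is exact, $G_W(\Lambda)$ takes values in $\Gr(d)$. The linear homotopy from $G$ to $G_W(\Lambda)$ thus stays in $\Gr(d)^{\sqrt2\epsilon}\subseteq\Gr(d)^{\sqrt2/2}$. Composing it with $\pi$ and using Theorem~\ref{thmA}(1) gives $\pi_*(\cl(\Omega))=[G_W(\Lambda)]=\cl(\Lambda)$.
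\end{proof}

\paragraph{Lower bound.}
The bound just proved is $\epsilon+O(\epsilon^3)$. Its leading coefficient cannot be lowered. The example below is the familiar sawtooth primitive of the cyclic orientation cocycle.

\begin{prop}
Let $d\ge2$ and $c<1$. There is a finite cover of a point that carries, for arbitrarily small $\epsilon>0$, an $\epsilon$-approximate cocycle at distance more than $c\epsilon$ from every exact cocycle.
\end{prop}

\begin{proof}
Choose $n\ge3$ with $(n-2)/n>c$, and cover the point by copies of itself indexed by $\Z/n$. Let $R(\theta)\in O(d)$ be the rotation by $\theta$ in a fixed plane. Set $\Omega_{ii}=\id$. For $i\ne j$, set $\Omega_{ij}=R((1-2m/n)\theta)$, where $m\in\{1,\dots,n-1\}$ is the residue of $j-i$. For distinct $i,j,k$ we have $\Omega_{ij}\Omega_{jk}\Omega_{ki}=R(\pm\theta)$. So $\Omega$ is $\epsilon$-approximate for every $\epsilon>\|R(\theta)-\id\|$.

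The product $\Omega_{01}\Omega_{12}\cdots\Omega_{n-1,0}$ equals $R((n-2)\theta)$. For an exact cocycle $\Lambda$, the same product is $\id$. Replacing one factor at a time gives
\[
n\,\dZ(\Omega,\Lambda)\ge\|R((n-2)\theta)-\id\| .
\]
As $\theta\to0$, the ratio of the right-hand side to $\|R(\theta)-\id\|$ tends to $n-2$.
\end{proof}

\section{Characteristic classes}\label{classes}

This section is not part of the proof of Theorem~\ref{thmA}, and it is the only place where we rely on results of \cite{SP}. Assume that $B$ is also locally contractible, and that the non-empty sets $U_i\cap U_j$ are locally path connected and simply connected.

For $\epsilon\le1$, \cite[Section~6]{SP} defines invariants $\mathsf{sw}_1$ and $\mathsf{sw}_2$ of $\epsilon$-approximate $O(d)$-cocycles, and $\mathsf{eu}$ of $\epsilon$-approximate $SO(2)$-cocycles. It is shown there that each takes the same value on cocycles at distance less than $1$. It is also shown that, on exact cocycles, they are the first two Stiefel--Whitney classes and the Euler class. Their consistency on approximate cocycles is deduced for $\epsilon<2/9$, $\epsilon<1/9$ and $\epsilon<1/9$, respectively.

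\begin{cor}
For every $\epsilon\le1/2$, the invariants $\mathsf{sw}_1(\Omega)$, $\mathsf{sw}_2(\Omega)$ and, for $SO(2)$-valued $\Omega$, $\mathsf{eu}(\Omega)$ are the corresponding characteristic classes of the bundle classified by $\pi_*(\cl(\Omega))$. In the last case the bundle is oriented by the cocycle $\Lambda$ of Theorem~\ref{exact-thm}.
\end{cor}

\begin{proof}
The cocycle $\Lambda$ represents this bundle, and $\dZ(\Omega,\Lambda)\le\sqrt2/2<1$. The segment from $\Omega_{ij}$ to $\Lambda_{ij}$ consists of invertible matrices, so $\Lambda$ is $SO(2)$-valued when $\Omega$ is.
\end{proof}

\appendix
\section{Technical details}\label{technical}

\subsection{Projection onto the Grassmannian}

\begin{lem}[Tinarrage \cite{T}]\label{pi-lem}
Every $A\in\Gr(d)^{\sqrt2/2}$ has a unique closest point $\pi(A)$ in $\Gr(d)$, and $\pi$ is continuous.
\end{lem}

\begin{proof}
Write $\Gr(d,m)=\Gr(d)\cap\R^{m\times m}$. Suppose $A\in\R^{n\times n}$, and take any $m>\max(n,d)$ such that $A$ is at distance less than $\sqrt2/2$ from $\Gr(d,m)$. Let $\lambda_1\ge\dots\ge\lambda_m$ be the eigenvalues of $A^s=(A+A^t)/2$ on $\R^m$. In a corresponding orthonormal eigenbasis, each $Q\in\Gr(d,m)$ satisfies
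\[
\|A-Q\|^2=\|A-A^s\|^2+\sum_r\lambda_r^2+d-2\sum_r\lambda_rQ_{rr},
\qquad0\le Q_{rr}\le1,\qquad\sum_rQ_{rr}=d .
\]
The minimum is attained at the projection onto the first $d$ eigenvectors, and only there if $\lambda_d>\lambda_{d+1}$. Its value is at least $(1-\lambda_d)^2+\lambda_{d+1}^2$ and is less than $1/2$. This forces $\lambda_d>\lambda_{d+1}$ and $\lambda_d>0$. Eigenvectors with non-zero eigenvalue lie in $\R^n$, so the minimizer lies in $\Gr(d,n)$ and does not depend on $m$.

A unique closest point in a compact set varies continuously. So $\pi$ is continuous on each $\Gr(d)^{\sqrt2/2}\cap\R^{n\times n}$, and hence on their direct limit, the open set $\Gr(d)^{\sqrt2/2}$.
\end{proof}

\subsection{Frames and polar decomposition}

\begin{lem}\label{projection-lem}
Let $X,Y$ be frames, let $Q=YY^t$, and let $R\in O(d)$. Then
\[
\|Q-XX^t\|=\sqrt2\,\|X-QX\|\le\sqrt2\,\|X-YR\| .
\]
\end{lem}

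\begin{proof}
The squares of the first two expressions both equal $2d-2\tr(X^tQX)$. The inequality holds because $X-QX$ is obtained from $X-YR$ by projecting its columns onto $\ker Q$.
\end{proof}

\begin{lem}[cf.\ \cite{Li,LS}]\label{polar-lem}
Let $X,X'$ be frames, and let $H,H'$ be symmetric $d\times d$ matrices with $H,H'\ge\sigma\,\id$, where $\sigma>0$. Then $\sigma\|X-X'\|\le\|XH-X'H'\|$.
\end{lem}

\begin{proof}
Put $D=X-X'$. Since $X$ and $X'$ are frames, $D^tD=X^tD+D^tX$. Therefore
\[
\langle XH,D\rangle=\tr(HX^tD)=\tfrac12\tr(HD^tD)\ge\tfrac\sigma2\|D\|^2 .
\]
Symmetrically, $\langle X'H',-D\rangle\ge\frac\sigma2\|D\|^2$. Add the two inequalities and apply Cauchy--Schwarz.
\end{proof}

\end{document}
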